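\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\def\one{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A Liouville theorem for Bogoliubov equations of continuous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive, uniformly integrable pair potentials on spaces of subexponential
growth, the Bogoliubov equation is shown to have exactly one normalized entire
solution of exponential type whenever $C(\beta)\leq e$. Solutions may be
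complex and of arbitrarily large type, and the constant $e$ is optimal. On
$\R^d$ the result extends to the spectral threshold, and uniqueness for all
intensities below a given activity is characterized by the two-point function.
\end{abstract}

\section{Introduction}

The generating functional
$L_\mu(\theta)=\int\prod_{x\in\gamma}(1+\theta(x))\,d\mu(\gamma)$ of a point
process $\mu$ goes back to Bogoliubov \cite{Bog46}. It turns the definition of
a Gibbs measure with pair potential $\phi$, intensity measure $\sigma$, and
inverse temperature $\beta$ into a linear equation for an entire functional on
$L^1(\sigma)$,
\begin{equation}
\frac{\delta L(\theta)}{\delta\theta(x)}
=L\left((1+\theta)e^{-\beta\phi(x,\cdot)}-1\right).\label{B}
\end{equation}
For $\phi\geq0$, Kondratiev, Kuna and Oliveira showed that (\ref{B}) has a
unique solution with $L(0)=1$ and $|L(\theta)|\leq Me^{\alpha\|\theta\|}$ for
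some $M$, provided $e^{\alpha C(\beta)}<\alpha$, where
\[
C(\beta):=\esssup_{x}\int\left(1-e^{-\beta\phi(x,y)}\right)d\sigma(y).
\]
Such an $\alpha$ exists precisely when $C(\beta)<e^{-1}$. In this range they
deduced that there is at most one Gibbs measure with a Ruelle bound
\cite[Corollary 22 and Theorem 23]{KKO05}.

For probability measures, larger ranges are known. Meeron \cite{Mee70} reached
$C(\beta)<1$. Michelen and Perkins reached $C(\beta)<e$ \cite{MP23}, and then
replaced $C(\beta)$ by a connective constant \cite{MP21}. A percolation
criterion is given in \cite{BL21}. For exponentially decaying potentials on
$\R^d$, G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJM26}
proved uniqueness below the spectral threshold $\lambda_{\mathrm{spec}}$, which
originates in \cite{KKO13}.

These results concern the positive solutions of (\ref{B}). For the equation
itself, or equivalently for the Kirkwood--Salsburg equations, the general
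infinite volume results known to us rest on contraction estimates
\cite{Rue69}, \cite{KKO05}, \cite{Jan19}. They restrict the constant in the
Ruelle bound, and they stay in the domain of convergence of the Mayer series,
which for translation invariant systems never extends beyond $C(\beta)=1$
\cite{Gro62}. The two problems do differ: Brascamp \cite{Bra75} found bounded
solutions of the lattice Kirkwood--Salsburg equations which are not states.
For the finite volume theory see \cite{Pas74}.

In this work we prove uniqueness among \emph{all} complex solutions of
exponential type, that is, under a Ruelle bound with an arbitrary constant and
without positivity (Theorem \ref{main}). This holds for $C(\beta)\leq e$, and
on $\R^d$ also for all activities $z<\lambda_{\mathrm{spec}}$. We assume that
the volume grows subexponentially and that the integral defining $C(\beta)$
converges uniformly in $x$. Both are automatic for translation invariant systems
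on $\R^d$ with $C(\beta)<\infty$. In particular, the uniqueness theorem of
\cite{GJM26} follows without its decay hypothesis. For hard spheres even the
Ruelle bound is superfluous: there is only one normalized entire solution
(Theorem \ref{entire}).

Both ranges are instances of a single condition, namely a uniform bound on the
integral of the truncated two-point function (Section \ref{S3}). Under this
condition the quotient of a solution by a Gibbs functional obeys a maximum
principle. Combined with an interpolation between growth rates, it shows that
the quotient must grow slowly, and then that it is constant (Section \ref{S4}).

The last section examines how far this can go. For translation invariant
systems, our condition is necessary as well as sufficient for uniqueness to
hold for all $\sigma\leq z\,dx$ (Theorem \ref{iff}). We do not characterize
uniqueness for one fixed $\sigma$, but we disprove the natural guess that it is
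equivalent to the uniqueness of the Gibbs measure. Further examples show that
neither geometric assumption can be dropped, however small $C(\beta)$ is, and,
by a theorem of Keevash \cite{Kee26}, that no dimension-independent constant
larger than $e$ is possible (Proposition \ref{examples}).

\section{Bogoliubov functionals and Gibbs measures\label{S2}}

Let $X$ be a complete connected Riemannian manifold with open balls $B(x,r)$
and a fixed point $o$. Let $\sigma$ be a non-atomic Radon measure on $X$ and
$\|\cdot\|$ the norm of the complex space $L^1(\sigma)$. The space $\Gamma_0$
of finite subsets of $X$ carries the Lebesgue--Poisson measure
$\lambda_\sigma=\sum_n\sigma^{\otimes n}/n!$, and
$e_\lambda(g,\eta):=\prod_{x\in\eta}g(x)$. Throughout,
$\phi:X\times X\to[0,+\infty]$ is symmetric and measurable,
$E(\eta):=\sum_{\{x,y\}\subset\eta}\phi(x,y)$, and
\[
b_x:=e^{-\beta\phi(x,\cdot)},\quad b_\eta:=\prod_{x\in\eta}b_x,\quad
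f_x=f(x,\cdot):=1-b_x,\quad C:=C(\beta).
\]
Except in Subsection \ref{lattice}, we make the following assumptions:
\begin{enumerate}
\item[1.] $v(r):=\sup_x\sigma(B(x,r))$ is finite, and $v(r)\leq e^{o(r)}$ as
$r\to\infty$.
\item[2.] $\tau(r):=\esssup_x\int_{B(x,r)^c}f_x\,d\sigma\to0$ as $r\to\infty$.
\end{enumerate}
They imply $C<\infty$. They hold if $X=\R^d$, $\sigma\leq z\,dx$, and
$f(x,y)\leq g(x-y)$ with $g$ integrable. Setting $\phi(x,y)=0$ whenever $x$ or
$y$ lies in a suitable null set, we may treat the essential suprema as suprema.

A functional is entire if it is locally bounded and entire along every complex
line. A \emph{solution} is an entire functional $L$ on $L^1(\sigma)$ which
satisfies (\ref{B}) for each $\theta$ and $\sigma$-a.a.~$x$. It is
\emph{normalized} if $L(0)=1$, and of \emph{exponential type} if
$|L(\theta)|\leq Me^{\alpha\|\theta\|}$ for some $M$ and $\alpha$. We apply the
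same words to $Z(u):=L(u-1)$, for which (\ref{B}) reads
$\delta Z(u)/\delta u(x)=Z(ub_x)$. Repeated differentiation of this equation,
as in \cite[Corollary 17]{KKO05}, gives the Taylor expansion
\begin{equation}
Z(u+g)=\int_{\Gamma_0}e_\lambda(g,\eta)e^{-\beta E(\eta)}Z(ub_\eta)\,
d\lambda_\sigma(\eta),\quad u-1,\,g\in L^1(\sigma),\label{Taylor}
\end{equation}
summed in the order of increasing $|\eta|$.

\begin{remark}
By the Cauchy estimates \cite[Theorem 3]{KKO05}, $L$ is of exponential type if
and only if its Taylor coefficients $k$ at $0$ obey a Ruelle bound
$|k(\eta)|\leq M\xi^{|\eta|}$ for some $M$ and $\xi$. Equation (\ref{B}) is
then the Kirkwood--Salsburg system
$k(\eta\cup x)=b_\eta(x)\int e_\lambda(-f_x,\eta')k(\eta\cup\eta')\,
d\lambda_\sigma(\eta')$.
\end{remark}

Let $\U_0$ be the set of measurable $u:X\to[0,1]$ with $u\in L^1(\sigma)$, and
$\U$ the set of those with $1-u\in L^1(\sigma)$. The partition function is
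\[
\Xi(u):=\int_{\Gamma_0}e_\lambda(u,\eta)e^{-\beta E(\eta)}\,
d\lambda_\sigma(\eta),\quad u\in L^1(\sigma).
\]
For $u\in\U_0$ the normalized integrand defines the Gibbs measure $\mu_u$ with
intensity $u\sigma$, whose expectation we denote by $\E_u$. Its one-point
function is $k_u:=um_u$, where $m_u(x):=\Xi(ub_x)/\Xi(u)\leq1$. For bounded
$\Lambda$, the law of $\gamma\cap\Lambda$ under $\mu_u$ has the density
\begin{equation}
e_\lambda(u,\eta)e^{-\beta E(\eta)}\,\Xi(u\one_{\Lambda^c}b_\eta)/\Xi(u)\leq1,
\quad\eta\subset\Lambda,\label{dens}
\end{equation}
with respect to $\lambda_\sigma$. For a measurable $F$ on $\Gamma_0$ which is
exponentially bounded in $|\gamma|$, put
$D_xF(\gamma):=F(\gamma\cup x)-F(\gamma)$ and
\[
I_{u,x}F:=\E_{ub_x}F-\E_uF,\qquad J_{u,x}F:=\E_{ub_x}F(\cdot\cup x)-\E_uF.
\]
Differentiation under the integral sign gives
\begin{equation}
\frac{\delta\log\Xi(u)}{\delta u(x)}=m_u(x),\qquad
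\frac{\delta\,\E_uF}{\delta u(x)}=m_u(x)J_{u,x}F.\label{der}
\end{equation}
Integrating along $u_t:=u(1-tf_x)$ we obtain
\begin{align}
-\log m_u(x)&=\int_0^1\!\!\int_Xu(y)f(x,y)m_{u_t}(y)\,d\sigma(y)\,dt,
\label{rec1}\\
-I_{u,x}F&=\int_0^1\!\!\int_Xu(y)f(x,y)m_{u_t}(y)J_{u_t,y}F\,d\sigma(y)\,dt.
\label{rec2}
\end{align}
In particular, $m_u\geq e^{-C}$.

\begin{lemma}\label{exist}
A subsequence of $Z^{(n)}(u):=\Xi(u\one_{B(o,n)})/\Xi(\one_{B(o,n)})$ converges
pointwise to a normalized solution $Z_0$ with
$|Z_0(1+\theta)|\leq e^{\|\theta\|}$. On $\U$ the functional $Z_0$ is
increasing, and $Z_0(u)\geq e^{-\|1-u\|}$.
\end{lemma}

\begin{proof}
The functional $Z^{(n)}$ solves the equation for the restriction of $\sigma$ to
$B(o,n)$. It is increasing on $\U$, and the two bounds hold for it by
(\ref{Taylor}) and (\ref{der}). By the Cauchy estimates the sequence is
equicontinuous on bounded sets. As $L^1(\sigma)$ is separable, a subsequence
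converges pointwise. By Vitali's theorem the limit is entire and the
directional derivatives converge. The equation follows by dominated
convergence.
\end{proof}

By \cite[Propositions 15 and 16]{KKO05}, $Z_0$ is the functional of a Gibbs
measure. Conversely, the Georgii--Nguyen--Zessin (GNZ) equation bounds the
correlation functions of any Gibbs measure by $1$, so its functional is a
normalized solution of exponential type. Uniqueness of such solutions therefore
implies uniqueness of the Gibbs measure.

We fix $Z_0$ and the subsequence. Let $u\in\U$, and let $F$ be an exponentially
bounded function of $\gamma\cap\Lambda$, with $\Lambda$ bounded. By dominated
convergence, the limit $\E_uF:=\lim_n\E_{u\one_{B(o,n)}}F$ exists and is given
by the density (\ref{dens}) with $Z_0$ in place of $\Xi$. This extends
$J_{u,x}F$ to $u\in\U$.

A \emph{quotient} is a function $R=Z/Z_0$ on $\U$, where $Z$ is any solution.
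Expanding $Z$ at $u\one_{\Lambda^c}$ by (\ref{Taylor}) gives the mean value
property
\begin{equation}
R(u)=\E_u\left[R(u\one_{\Lambda^c}b_{\gamma\cap\Lambda})\right],\label{mean}
\end{equation}
whenever the integrand is exponentially bounded. Write
$\nabla_yR(u):=R(ub_y)-R(u)$. The equation gives
$\delta R(u)/\delta u(y)=\nabla_yR(u)\,Z_0(ub_y)/Z_0(u)$, whence
\begin{equation}
|R(u)-R(u')|\leq\int_0^1\!\!\int_X|u-u'|(y)\,
\left|\nabla_yR(u+t(u'-u))\right|d\sigma(y)\,dt,\quad u,u'\in\U.\label{incr}
\end{equation}

\section{Susceptibility estimates\label{S3}}

\begin{definition}
The susceptibility of the system is
\[
\chi=\chi(\sigma):=\sup_{u\in\U_0,\,x\in X}\|k_{ub_x}-k_u\|.
\]
\end{definition}

The two-point function of $\mu_u$ is $k_u(x)k_{ub_x}(y)$. Thus $\chi$ bounds
the integral of the absolute truncated two-point function, divided by $k_u(x)$.
Clearly $\chi(\sigma')\leq\chi(\sigma)$ for $\sigma'\leq\sigma$.

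Call a real $F$ \emph{Lipschitz} if $|D_yF|\leq1$ for all $y$. In that case
$|I_{u,x}F|\leq2\|u\|$ and $|J_{u,x}F|\leq1+|I_{u,x}F|$ for $u\in\U_0$. The
susceptibility is the supremum of $|I_{u,x}F|$ over the linear Lipschitz
functions $F(\gamma)=\sum_{y\in\gamma}h(y)$, $|h|\leq1$.

\subsection{Lipschitz observables}

We first pass from linear functions to arbitrary ones. On lattices, the
resulting property is called coupling independence \cite{CFG24}. The proof
follows the system as the activity is scaled, in the spirit of \cite{CCC25}.

\begin{lemma}\label{lip}
If $\chi<\infty$, then $|J_{u,x}F|\leq e^c$ for all $u\in\U_0$, $x\in X$ and
Lipschitz $F$, where $c:=2C\max(1,\chi)$.
\end{lemma}

\begin{proof}
Fix $V>0$. For $s\in[0,1]$ let $W(s)$ be the supremum of $|I_{u,x}F|$ over all
$x$, all Lipschitz $F$, and all $0\leq u\leq s$ with $\|u\|\leq sV$. This is a
finite increasing function. By (\ref{rec2}), $W(s)\leq sC(1+W(s))$, so that
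$W(s)\leq2Cs$ if $2Cs\leq1$. Using $\chi$ for the remaining $s$, we get
$\|k_{ub_x}-k_u\|\leq cs$ for all $u$ entering $W(s)$.

Now let $u=s\tilde u$ with $\tilde u\in\U_0$, $\|\tilde u\|\leq V$, and put
$I(s):=I_{u,x}F$. Since
$J_{ub_x,y}F-J_{u,y}F=I_{ub_y,x}F(\cdot\cup y)-I(s)$, formula (\ref{der}) yields
\begin{align*}
sI'(s)={}&\int_X(k_{ub_x}-k_u)(y)\,J_{u,y}F\,d\sigma(y)\\
&+\int_Xk_{ub_x}(y)\left(I_{ub_y,x}F(\cdot\cup y)-I(s)\right)d\sigma(y).
\end{align*}
Hence $I'\leq c(1+W)+V(W-I)$, that is,
\[
\left(e^{Vs}(1+I(s))\right)'\leq(c+V)e^{Vs}(1+W(s)).
\]
Integrate from $I(0)=0$ and take the supremum over $\tilde u$, $x$ and $F$.
Gronwall's lemma gives $e^{Vs}(1+W(s))\leq e^{(c+V)s}$. Thus $1+W(1)\leq e^c$
for every $V$.
\end{proof}

\begin{lemma}\label{wlip}
If $\chi<\infty$, there is a constant $K$ with the following property. For each
$V$ there is a $\kappa\in(0,1]$ such that, if $\Lambda$ is bounded with
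$\sigma(\Lambda)\leq V$ and $F$ is a complex function of $\gamma\cap\Lambda$
with $|D_yF(\gamma)|\leq e^{\kappa|\gamma\cap\Lambda|}$, then
$|J_{u,x}F|\leq K$ for all $u\in\U$ and $x\in X$.
\end{lemma}

\begin{proof}
It suffices to treat $u\in\U_0$ and real $F$ with $F(\emptyset)=0$. For an
integer $N\geq1$ take $\kappa=1/(2N)$, write $n=|\gamma\cap\Lambda|$, and let
$F_1:=F\min(1,(2-n/N)_+)$. Then $|D_yF_1|\leq3e$, so $|J_{u,x}F_1|\leq3e^{c+1}$
by Lemma \ref{lip}. The difference $F-F_1$ vanishes for $n\leq N$ and is
bounded by $ne^n$. By (\ref{dens}),
\[
|J_{u,x}(F-F_1)|\leq2\sum_{n\geq N}(n+1)e^{n+1}\frac{V^n}{n!},
\]
which is at most $1$ when $N$ is large in terms of $V$.
\end{proof}

\subsection{Sufficient conditions}

The next proof uses the square root change of variables of \cite{MP23}. As in
\cite{MP21}, short cycles provide a strict gain, which here covers the case
$C=e$.

\begin{proposition}\label{tree}
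If $C(\beta)\leq e$, then $\chi<\infty$.
\end{proposition}

\begin{proof}
Fix a Lipschitz $F$. Put $Q(u,x):=m_u(x)^{1/2}|I_{u,x}F|$ and
\[
(PG)(u,x):=\frac1e\int_0^1\!\!\int_Xu(y)f(x,y)\,G(u(1-tf_x),y)\,d\sigma(y)\,dt.
\]
With $s=-\log m_u(x)$, formulas (\ref{rec1}), (\ref{rec2}) and the
Cauchy--Schwarz inequality give
\[
Q\leq se^{-s/2}+\left(se^{1-s}\,P(Q^2)\right)^{1/2}\leq1+P(Q^2)^{1/2}.
\]
As $P1\leq1$, iteration with Minkowski's inequality yields
$Q\leq3+P^3(Q^2)^{1/2}$.

Let $g(y):=\int f(x,x_1)f(x_1,y)\,d\sigma(x_1)$. In the third step the profile
is at most $1-tf_x$, where $t$ is the parameter of the first step. Hence
\begin{align*}
e^3(P^31)(u,x)&\leq\int_{X^3}f(x,x_1)f(x_1,x_2)f(x_2,x_3)
\left(1-\tfrac12f(x,x_3)\right)d\sigma^{\otimes3}\\
&\leq e\|g\|-\frac12\int_Xg^2\,d\sigma.
\end{align*}
Choose $r$ with $2e\tau(r)\leq1$. We have $\|g\|\leq e^2$, and the integral of
$g$ outside $B(x,2r)$ is at most $1$. So either $\|g\|\leq2$, or
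$\int g^2d\sigma\geq1/v(2r)$. In both cases $P^31\leq q$ for a constant $q<1$.
Taking suprema over $x$ and $\|u\|\leq V$, where $Q\leq2V$, we find
$Q\leq3/(1-\sqrt q)$ for every $V$. Since $m_u\geq e^{-C}$, the claim follows.
\end{proof}

The second condition is that of \cite{KKO13}; it means
$z<\lambda_{\mathrm{spec}}$ in the notation of \cite{GJM26}. The commutation
relation (\ref{comm}) underlies \cite{KKO13} and is made explicit in
\cite{CYJ26}. The slowly varying cut-off, which replaces exponential decay, is
borrowed from Sj\"ostrand's proof of Wiener's lemma \cite{Sjo95}.

\begin{proposition}\label{spec}
Let $X=\R^d$, $\sigma=z\,dx$, and $f(x,y)\leq g(x-y)$ with $g$ integrable.
Suppose that for some $0\leq\delta<1$ and all real $h\in L^2(\sigma)$
\begin{equation}
\iint f(x,y)h(x)h(y)\,d\sigma(x)\,d\sigma(y)\geq-\delta\int h^2\,d\sigma.
\label{sp}
\end{equation}
Then $\chi<\infty$.
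\end{proposition}

\begin{proof}
Fix $u\in\U_0$ and a Lipschitz $F$. Put $r_y(\gamma):=u(y)b_\gamma(y)\leq1$ and
\[
H_uU(\gamma):=\sum_{y\in\gamma}D_yU(\gamma\setminus y)
-\int r_y(\gamma)D_yU(\gamma)\,d\sigma(y).
\]
By the GNZ equation, $\E_u[H_uU]=0$ and $\E_u[UH_uU]\geq0$ for polynomially
bounded $U$. The operator $-H_u$ generates a birth-and-death process
$\gamma_t$ with total birth rate at most $\|u\|$. Let $U(\gamma)$ be the
expected integral of $F(\gamma_t)-\E_uF$ from $\gamma_0=\gamma$ until the
process hits $\emptyset$. Comparison with the $M/M/\infty$ queue shows that $U$
grows at most linearly. The equation $H_uU=F-\E_uF$ holds for
$\gamma\neq\emptyset$. It also holds at $\emptyset$, because both sides have
mean zero and $\mu_u(\{\emptyset\})>0$.

Let $G_x:=D_xU$ and $T_x:=\int f(x,y)r_yG_y\,d\sigma(y)=H_{ub_x}U-H_uU$.
Applying $D_x$ to the equation for $U$ gives
\begin{equation}
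D_xF=G_x+H_{ub_x}G_x+T_x.\label{comm}
\end{equation}
The function $n(x):=\E_u[r_xG_x^2]^{1/2}$ is bounded. Multiply (\ref{comm}) by
$r_xG_x$ and apply $\E_u$. Since $r_x\,d\mu_u=k_u(x)\,d\mu_{ub_x}$, the term
containing $H_{ub_x}$ is non-negative, and so
\begin{equation}
n(x)^2+\int f(x,y)\,\E_u[r_xG_x\,r_yG_y]\,d\sigma(y)\leq n(x).\label{energy}
\end{equation}
The last expectation has modulus at most $n(x)n(y)$.

Let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$, let
$S:=\sup_{x_0}\|n\one_{B(x_0,\ell)}\|_2$, and let
$\psi(x):=\min(1,(2-|x-x_0|/\ell)_+)$. Integrate (\ref{energy}) against
$\psi^2$. In the double integral write
$\psi(x)^2=\psi(x)\psi(y)+\psi(x)(\psi(x)-\psi(y))$. Estimate the first part by
(\ref{sp}), and the second by the Cauchy--Schwarz inequality at fixed $x-y$.
This gives
\[
(1-\delta)\|\psi n\|_2\leq\|\psi\|_2
+c_d\,S\,z\int g(w)\min(1,|w|/\ell)\,dw,
\]
with $c_d$ depending only on $d$. The integral tends to $0$ as $\ell\to\infty$.
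Hence, for a fixed large $\ell$ with $\tau(\ell)\leq1/2$, we have
$S\leq2\|\psi\|_2/(1-\delta)$. Using (\ref{energy}) once more,
\[
n(x)\leq1+\int f(x,y)n(y)\,d\sigma(y)\leq1+v(\ell)^{1/2}S+\tfrac12\sup n.
\]
Thus $\sup n$ is bounded independently of $u$ and $F$. Finally,
$I_{u,x}F=\E_{ub_x}[H_uU]=-\E_{ub_x}T_x$ and $d\mu_{ub_x}/d\mu_u\leq e^C$, so
$|I_{u,x}F|\leq Ce^C\sup n$.
\end{proof}

\section{Uniqueness for Bogoliubov equations\label{S4}}

The main step is an interior gradient estimate for quotients. Its proof
averages over concentric balls, a device used for lattice measures in
\cite{CFG24}. For $0<a<\alpha\leq\infty$ let $w_{x,\ell}$ be the function equal
to $a$ on $B(x,\ell)$ and to $\alpha$ elsewhere. We set $\infty\cdot0:=0$.

\begin{proposition}\label{grad}
If $\chi<\infty$, there is an $a>0$ with the following property. For each
finite $\alpha>a$ there are numbers $\varepsilon(\ell)\to0$ such that, for all
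large $\ell$, all quotients $R$, and all $x\in X$, $u\in\U$,
\[
|\nabla_xR(u)|\leq2\varepsilon(\ell)\sup_{u'\in\U,\,u'\leq u}|R(u')|
\exp\left(-\int w_{x,\ell}\,(u-u')\,d\sigma\right).
\]
If $\phi$ has finite range, one may take $\alpha=\infty$, and
$\varepsilon(\ell)$ decays exponentially.
\end{proposition}

\begin{proof}
Take $K$ from Lemma \ref{wlip}. Choose, in this order, an integer
$n\geq2Ke^2(C+1)$, a radius $r$ with $n\tau(r)\leq1$, the number $\kappa$ of
Lemma \ref{wlip} for $V=v(nr)$, and $a>0$ with $aV\leq1$ and $aC\leq\kappa/2$.

Let $\varepsilon(\ell)$ be the supremum of $|\nabla_xR(u)|$ over all $R,x,u$
such that
\begin{equation}
|\nabla_yR(u')|\leq\exp\int w_{x,\ell}\,(u-u'b_y)\,d\sigma\quad
\text{for all }y\in X,\ u'\in\U,\ u'\leq u.\label{A}
\end{equation}
Then $\varepsilon(\ell)\leq e^{aC+\alpha\tau(\ell)}$. If the supremum in the
statement is at most $1$, then $R/2$ satisfies (\ref{A}). By homogeneity, only
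the decay of $\varepsilon(\ell)$ remains to be shown.

Assume (\ref{A}), with $\ell>\ell'>nr$ and $\alpha\tau(\ell-nr)\leq\kappa/2$.
For $y'\in B(x,\ell')$ we have $w_{x,\ell}\leq w_{y',\ell-\ell'}$. Applying the
definition of $\varepsilon(\ell-\ell')$ to a multiple of $R$ for these $y'$,
and (\ref{A}) for the others, we get for all $u'\leq u$
\begin{equation}
|\nabla_{y'}R(u')|\leq\exp\left(\int w_{x,\ell}\,(u-u')\,d\sigma\right)\cdot
\begin{cases}\varepsilon(\ell-\ell'),&y'\in B(x,\ell'),\\
e^{\alpha C},&\text{otherwise}.\end{cases}\label{two}
\end{equation}

Put $\Lambda_j:=B(x,jr)$ and
\[
F_j(\gamma):=R(u\one_{\Lambda_j^c}b_{\gamma\cap\Lambda_j}),\qquad
F:=F_1+\dots+F_n.
\]
The difference $D_yF_j(\gamma)$ vanishes unless $y\in\Lambda_j\setminus\gamma$.
In that case it is the increment of $R$ along the segment
$u'=u\one_{\Lambda_j^c}b_{\gamma\cap\Lambda_j}(1-tf_y)$, $0\leq t\leq1$, on
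which
\[
\int w_{x,\ell}\,(u-u')\,d\sigma
\leq aV+(|\gamma\cap\Lambda_n|+1)\left(aC+\alpha\tau(\ell-nr)\right)
\leq2+\kappa|\gamma\cap\Lambda_n|.
\]
By (\ref{incr}) and (\ref{two}),
\[
|D_yF_j(\gamma)|\leq e^{2+\kappa|\gamma\cap\Lambda_n|}\,\one_{\Lambda_j}(y)
\left(\varepsilon(\ell-\ell')\int_{\Lambda_j^c}f_y\,d\sigma
+e^{\alpha C}\tau(\ell'-nr)\right).
\]
For all balls $\Lambda_j$ containing $y$, except the smallest, the distance
from $y$ to $\Lambda_j^c$ is at least $r$. Hence
$\sum_j\one_{\Lambda_j}(y)\int_{\Lambda_j^c}f_y\,d\sigma\leq C+n\tau(r)\leq C+1$.

Each $F_j$ is exponentially bounded, so (\ref{mean}), applied to $u$ and
$ub_x$, gives $\nabla_xR(u)=J_{u,x}F_j$. Thus $\nabla_xR(u)=J_{u,x}F/n$, and
Lemma \ref{wlip} yields
\[
\varepsilon(\ell)\leq\tfrac12\varepsilon(\ell-\ell')
+Ke^2e^{\alpha C}\tau(\ell'-nr).
\]
Letting $\ell\to\infty$ and then $\ell'\to\infty$ shows that
$\limsup\varepsilon(\ell)=0$. If the range is finite, then for a fixed large
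$\ell'$ the second case of (\ref{two}) is never used. The last term is then
absent, also for $\alpha=\infty$, and the decay is exponential.
\end{proof}

This estimate gives a maximum principle. For a bounded measurable weight $p$ on
$X$ put
\[
\|R\|_p:=\sup_{u\in\U}|R(u)|\exp\left(-\int p\,(1-u)\,d\sigma\right).
\]

\begin{lemma}\label{max}
In Proposition \ref{grad} let $\alpha$ be finite and fix a large $\ell$ with
$2\varepsilon(\ell)\leq a/4$. Let $B\subset X$ be open. Suppose that $p=a/2$ on
$B$, $p\leq a$ on $\bigcup_{x\in B}B(x,\ell)$, and $p\leq\alpha$ on $X$. If $R$
is a quotient with $\|R\|_p<\infty$, then the supremum defining $\|R\|_p$ may
be restricted to those $u$ which equal $1$ on $B$.
\end{lemma}

\begin{proof}
For $x\in B$ we have $p\leq w_{x,\ell}$. Proposition \ref{grad} therefore gives
\[
|\nabla_xR(u)|\leq\frac a4\|R\|_p\exp\int p\,(1-u)\,d\sigma,\quad
x\in B,\ u\in\U.
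\]
Let $M$ be the restricted supremum. Given $u$, put $s:=\int_B(1-u)\,d\sigma$
and apply (\ref{incr}) between $\max(u,\one_B)$ and $u$. Since
$\int_0^1\frac{as}4e^{ast/2}dt=\frac12(e^{as/2}-1)$, we obtain
\[
|R(u)|\exp\left(-\int p\,(1-u)\,d\sigma\right)
\leq e^{-as/2}M+(1-e^{-as/2})\frac{\|R\|_p}2.
\]
Hence $\|R\|_p\leq\max(M,\|R\|_p/2)$, which forces $\|R\|_p=M$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\phi$ be a positive pair potential, let Assumptions 1 and 2 hold, and let
$\chi<\infty$. Then the Bogoliubov equation (\ref{B}) has exactly one
normalized solution of exponential type, namely the functional of the unique
Gibbs measure. In particular, this conclusion holds in each of the following
cases:
\begin{enumerate}
\item[(i)] Assumptions 1 and 2 hold and $C(\beta)\leq e$;
\item[(ii)] $X=\R^d$, $\sigma=z\,dx$, $f(x,y)\leq g(x-y)$ with $g$ integrable,
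and (\ref{sp}) holds for some $\delta<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{exist} and linearity, we must show that a solution $Z$ of
exponential type with $Z(1)=0$ vanishes. Let $R=Z/Z_0$. By the lower bound on
$Z_0$, after rescaling $Z$ we have $\|R\|_\alpha\leq1$ for a constant weight
$\alpha>a$. Fix $\ell$ as in Lemma \ref{max}, let $B_j:=B(o,j\ell)$, and define
\[
p_j:=\begin{cases}a/2&\text{on }B_j,\\ a&\text{on }B_{j+1}\setminus B_j,\\
\alpha&\text{on }B_{j+1}^c,\end{cases}\qquad
q_j:=\begin{cases}a&\text{on }B_{j+1},\\ \alpha&\text{on }B_{j+1}^c.\end{cases}
\]
Then $\|R\|_{p_j}\leq\exp(\alpha v((j+1)\ell))<\infty$. As $p_j=q_j$ outside
$B_j$, Lemma \ref{max} gives $\|R\|_{p_j}\leq\|R\|_{q_j}$.

Define $\vartheta\in(0,1)$ by $(1-\vartheta)a/2+\vartheta\alpha=a$. Then
$q_j\geq(1-\vartheta)p_{j+1}+\vartheta\alpha$, and therefore
\[
\|R\|_{p_j}\leq\|R\|_{q_j}
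\leq\|R\|_{p_{j+1}}^{1-\vartheta}\|R\|_\alpha^\vartheta
\leq\|R\|_{p_{j+1}}^{1-\vartheta}.
\]
Iterating $n$ times,
\[
\|R\|_{p_j}\leq\exp\left((1-\vartheta)^n\,\alpha\,v((j+n+1)\ell)\right).
\]
By Assumption 1 the right-hand side tends to $1$ as $n\to\infty$. Thus
$\|R\|_{p_j}\leq1$ for all $j$. Letting $j\to\infty$ at fixed $u$, we get
$\|R\|_{a/2}\leq1$.

Lemma \ref{max} now applies with $B=X$ and gives $\|R\|_{a/2}=|R(1)|=0$. So
$Z(b_\eta)=0$ for all $\eta$, and $Z=0$ by (\ref{Taylor}) at $u=1$. Cases (i)
and (ii) follow from Propositions \ref{tree} and \ref{spec}.
\end{proof}

For potentials of finite range the growth condition can be relaxed, and in the
presence of a hard core it can be removed.

\begin{theorem}\label{entire}
Let $X=\R^d$ and $\sigma\leq z\,dx$, let $\phi\geq0$ have finite range, and let
$\chi<\infty$. If $p>1$ and $p(d-1)<d$, there is exactly one normalized
solution satisfying a bound $|L(\theta)|\leq c_1\exp(c_2\|\theta\|^p)$. If, in
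addition, $\phi(x,y)=+\infty$ for $|x-y|\leq r_0$, with $r_0>0$, there is
exactly one normalized solution among all entire functionals on $L^1(\sigma)$.
\end{theorem}

\begin{proof}
Partition $\R^d$ into a grid of cubes, of diameter less than $r_0$ in the
second case. Let $Z$ be a solution in the class considered with $Z(1)=0$, and
let $R=Z/Z_0$. For a finite set $S$ of cubes put
\[
N(S):=\sup\{|R(u)|:u\in\U,\ u=1\text{ outside the cubes of }S\}.
\]
Then $N(\emptyset)=0$, and we claim that $\log N(S)\leq c_3|S|^p$. In the first
case this is clear. In the second case $b_x$ vanishes on the cube containing
$x$, so by the equation $Z$ is affine in the restriction of $u$ to each cube.
If $\theta$ is supported in $S$, then $t\mapsto L(t\theta)$ is thus a
polynomial of degree at most $|S|$. Local boundedness at $0$ and the Cauchy
estimates give $|L(\theta)|\leq M\sum_{n\leq|S|}(c_4\|\theta\|)^n$, and the
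claim follows for every $p>1$.

For a cube $Q$ let $Q^\ell$ be the set of cubes within distance $\ell$ of $Q$,
and put $\kappa:=1/|Q^\ell|$. By (\ref{incr}) and Proposition \ref{grad} with
$\alpha=\infty$,
\begin{equation}
N(S)\leq N(S\setminus\{Q\})+\varepsilon'N(S\cup Q^\ell),\quad Q\in S,
\label{cubes}
\end{equation}
with $\varepsilon'$ exponentially small in $\ell$. Fix $\ell$ so large that
$e^{-\kappa/2}+e\varepsilon'<1$.

Suppose that $N(S_0)>0$ for some $S_0$. Let $A_0:=S_0$ and
$A_{j+1}:=\bigcup_{Q\in A_j}Q^\ell$, so that $|A_j|=O(j^d)$. Let $S_{j+1}$
maximize
\[
N(S)\exp\left(-\tfrac\kappa2|S\cap A_j|-\kappa|S\setminus A_j|\right),
\quad S\subset A_{j+1}.
\]
The maximum is positive. If $S$ contains a cube of $A_j$, then by (\ref{cubes})
its value is at most $e^{-\kappa/2}+e\varepsilon'$ times the maximum. Hence
$S_{j+1}$ is a non-empty subset of $A_{j+1}\setminus A_j$. Comparing it with
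$S_j$, and writing $s_j:=|S_j|$, we find
\[
N(S_j)e^{-\kappa s_j/2}\leq N(S_{j+1})e^{-\kappa s_{j+1}}.
\]
Multiplying these inequalities and using the claim, we see that
$t_j:=s_1+\dots+s_j$ satisfies $t_j\leq c_5s_j^p$. By concavity,
\[
t_j^{1-1/p}-t_{j-1}^{1-1/p}\geq(1-1/p)\,s_j\,t_j^{-1/p}\geq c_6>0.
\]
So $t_j\geq(c_6j)^{p/(p-1)}$. This contradicts $t_j\leq|A_j|=O(j^d)$, because
$p/(p-1)>d$. Thus $N\equiv0$, and $Z=0$ by (\ref{Taylor}).
\end{proof}

\begin{remark}
By the values of $\lambda_{\mathrm{spec}}$ computed in \cite{GJM26}, the
Bogoliubov equation has only one normalized entire solution for hard discs with
$C(\beta)\leq7.55$, and for hard spheres in $\R^3$ with $C(\beta)\leq11.6$.
\end{remark}

\section{Non-uniqueness results\label{S5}}

\subsection{Infinite susceptibility}

When $\chi=\infty$, a rescaled response to an external field converges to an
additional solution. This yields an exact criterion, valid at all activities.

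\begin{theorem}\label{iff}
Let $z>0$, and let $\phi\geq0$ be a translation invariant potential on $\R^d$
with $1-e^{-\beta\phi(0,\cdot)}$ integrable. The following are equivalent:
\begin{enumerate}
\item[(i)] for every $\sigma'\leq z\,dx$, the Bogoliubov equation with
intensity $\sigma'$ has exactly one normalized solution of exponential type;
\item[(ii)] $\chi(z\,dx)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): This is Theorem \ref{main}, since $\chi$ is monotone.

(i)$\Rightarrow$(ii): Let $\sigma=z\,dx$ and suppose that $\chi=\infty$. Let
$\chi_n$ be the supremum defining $\chi$, restricted to $\|u\|\leq n$. It is
finite and tends to infinity, so we may assume $\chi_n\geq1$. By translation
invariance there are $u_n\in\U_0$ with $\|u_n\|\leq n$ and functions
$F_n(\gamma)=\sum_{y\in\gamma}h_n(y)$ with $|h_n|\leq1$ such that
$|I_{u_n,0}F_n|\geq\chi_n/2$. For $u\in1+L^1(\sigma)$ define
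\[
Y_n(u):=\E_{u_n}e_\lambda(u,\cdot),\qquad
Z_n(u):=\chi_n^{-1}\,\E_{u_n}\left[e_\lambda(u,\cdot)(F_n-\E_{u_n}F_n)\right].
\]
For $u\in\U$ we have $0<Y_n(u)\leq1$ and
$Z_n(u)=\chi_n^{-1}Y_n(u)(\E_{uu_n}F_n-\E_{u_n}F_n)$. Together with
(\ref{der}) and $Y_n(b_0)=m_{u_n}(0)$, this gives
\begin{equation}
|Z_n(u)|\leq2\|1-u\|\quad(u\in\U),\qquad|Z_n(b_0)|\geq e^{-C}/2.\label{nontriv}
\end{equation}
By the GNZ equation,
\begin{equation}
\frac{\delta Z_n(u)}{\delta u(x)}
=u_n(x)\left(Z_n(ub_x)+\chi_n^{-1}h_n(x)Y_n(ub_x)\right),\label{approx}
\end{equation}
and $Z_n(1+\theta)$ equals
\[
\int_{\Gamma_0}e_\lambda(\theta u_n,\eta)e^{-\beta E(\eta)}
\left(Z_n(b_\eta)+\chi_n^{-1}F_n(\eta)Y_n(b_\eta)\right)d\lambda_\sigma(\eta).
\]
The bracket has modulus at most $(2C+1)|\eta|$. Hence
$|Z_n(1+\theta)|\leq(2C+1)e^{2\|\theta u_n\|}$, and likewise
$|Y_n(1+\theta)|\leq e^{\|\theta\|}$.

Along a subsequence, $u_n\to\bar u$ weakly$^*$ in $L^\infty(\sigma)$ and, as in
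Lemma \ref{exist}, $Z_n$ converges pointwise to an entire functional $Z$. Put
$\sigma':=\bar u\sigma$. Then
$|Z(1+\theta)|\leq(2C+1)\exp(2\|\theta\|_{L^1(\sigma')})$. By the Cauchy
estimates, $Z$ is Lipschitz on bounded sets for this seminorm, so it induces an
entire functional of exponential type on $1+L^1(\sigma')$.

The bracket in (\ref{approx}) converges to $Z(ub_x)$, boundedly in $x$. Hence
the derivative of $Z$ at $u$ in a direction $g\in L^1(\sigma)$ is
$\int g(x)Z(ub_x)\,d\sigma'(x)$. By density, $Z$ is a solution for $\sigma'$.
By (\ref{nontriv}), $Z(1)=0$ and $Z(b_0)\neq0$. Adding multiples of $Z$ to the
solution of Lemma \ref{exist} contradicts (i).
\end{proof}

\subsection{Lattice examples\label{lattice}}

Consider a countable graph of bounded degree, and let $N[i]$ consist of the
vertex $i$ and its neighbours. Take disjoint cells $X_i\subset X$ whose
measures $z_i=\sigma(X_i)$ are bounded above and away from zero. Put
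$\phi=+\infty$ on $X_i\times X_j$ for $j\in N[i]$, and $\phi=0$ elsewhere.
Through the occupation numbers $n_i\in\{0,1\}$, the Gibbs measures correspond
bijectively to those of the hard-core lattice gas with fugacities $z_i$.

Write $n_S:=\prod_{i\in S}n_i$. Let $\omega$ be a linear functional on the
local functions of $(n_i)$ such that
\begin{equation}
\omega(n_iF)=z_i\,\omega\Bigl(F\prod_{j\in N[i]}(1-n_j)\Bigr),\qquad
|\omega(n_S)|\leq\xi^{|S|},\label{omega}
\end{equation}
for all local $F$ not depending on $n_i$, all finite $S$, and some $\xi$. Let
$u_i$ be the average of $u$ over $X_i$, and $X'$ the complement of the cells.
Then
\[
Z(u):=\exp\left(\int_{X'}(u-1)\,d\sigma\right)
\sum_S\omega(n_S)\prod_{i\in S}(u_i-1)
\]
is a solution of exponential type. Indeed, if only finitely many $u_i$ differ
from $1$, the sum is $\omega(\prod_iu_i^{n_i})$, and the equation at $x\in X_i$
is the first relation in (\ref{omega}). The general case follows by continuity.

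\begin{proposition}\label{examples}
There are positive pair potentials with each of the following properties.
\begin{enumerate}
\item[(i)] Assumptions 1 and 2 hold, $C(\beta)$ is arbitrarily close to $e$,
and there are several Gibbs measures.
\item[(ii)] Either prescribed one of Assumptions 1 and 2 holds, $C(\beta)$ is
arbitrarily small, and there are several normalized solutions of exponential
type.
\item[(iii)] $X=\R^2$, $\sigma=z\,dx$, $\phi$ is periodic and of finite range,
the Gibbs measure is unique, and there are several normalized solutions of
exponential type.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \cite[Theorem 1.1]{Kee26}, for each $\varepsilon>0$ and all large $d$
the hard-core gas on $\Z^d$ has several Gibbs measures at fugacity
$z=(e/2+\varepsilon)/d$. Take unit cubes as cells and $\sigma=z\,dx$. Then
$C=(2d+1)z$.

(ii) Take the $(q+1)$-regular tree with $z_i=c/q$, so that $C=c(q+2)/q$. The
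equation $we^w=c$ has infinitely many complex roots. By Hurwitz's theorem, for
large $q$ the equation $\zeta(1+\zeta)^q=c/q$ has at least two roots with
$|\zeta|<1/2$. For each of them let $\omega$ be the complex Markov chain on the
tree with transition matrix and reversible vector
\[
P=\begin{pmatrix}\frac1{1+\zeta}&\frac\zeta{1+\zeta}\\ 1&0\end{pmatrix},\qquad
(\pi_0,\pi_1)=\frac{(1+\zeta,\ \zeta)}{1+2\zeta}.
\]
Rooting the chain at $i$ reduces the first relation in (\ref{omega}) to
$\pi_1=z_i\pi_0P_{00}^{q+1}$, which is the equation for $\zeta$. The
eigenvalues of $P$ are $1$ and $-\zeta/(1+\zeta)$, so its powers are bounded.
The subtree spanned by $S$ has at most $|S|$ branch points, which together with
$S$ cut it into at most $2|S|$ paths. Each path contributes an entry of a power
of $P$, and summing over the states of the branch points gives the second
relation. Different roots give different values of $\omega(n_i)=\pi_1$.

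If the cells are disjoint cubes in $\R^d$, Assumption 1 holds. Alternatively,
let $q$ be odd and realize the tree as the Cayley graph of a Schottky group
acting on the hyperbolic plane. Take the translates of a small ball as cells,
and a suitable multiple of the area as $\sigma$. Then $\phi$ has finite range,
so Assumption 2 holds.

(iii) Subdivide each edge of $\Z^2$ by a new vertex of fugacity
$y:=2+2\sqrt2$, and give the old vertices the fugacity $(1+y)^2e^{-2h}$.
Summing out the new vertices produces the weight $(1+y)^{(1-n_i)(1-n_j)}$ on
each edge. In the spins $1-2n_i$ this is the Ising model with field $h$ and
coupling $\frac14\log(1+y)$, which is the critical value. Its magnetization
satisfies $M(h)\asymp h^{1/15}$ as $h\downarrow0$ \cite{CGN14}. Consequently the
Gibbs measure $\nu_h$ of the lattice gas is unique for every $h$, including
$h=0$ \cite[Chapter 3]{FV17}.

For $h>0$ couple $\nu_h$ and $\nu_{-h}$ monotonically on the old vertices, and
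use common randomness on the new ones. Each occupation number then disagrees
with probability at most $2M(h)$. Hence $\omega_h:=(\nu_{-h}-\nu_h)/M(h)$
satisfies
\[
\omega_h(1)=0,\qquad\omega_h(n_0)=1,\qquad|\omega_h(n_S)|\leq2|S|.
\]
For fixed $F$, it fulfills the first relation in (\ref{omega}), with the
fugacities of $h=0$, up to an error $O(h/M(h))$, which tends to $0$. A limit
point $\omega$ as $h\downarrow0$ thus gives a non-zero solution with $Z(1)=0$,
and its multiples may be added to the Gibbs functional. It remains to arrange
the cells periodically in the plane.
\end{proof}

\begin{thebibliography}{GJM$^+$26}

\bibitem[BL21]{BL21}
S.~Betsch and G.~Last.
\newblock On the uniqueness of Gibbs distributions with a non-negative and
subcritical pair potential.
\newblock arXiv:2108.06303, 2021.

\bibitem[Bog46]{Bog46}
N.~N. Bogoliubov.
\newblock {\em Problems of a Dynamical Theory in Statistical Physics}.
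\newblock Gostekhizdat, Moscow, 1946.

\bibitem[Bra75]{Bra75}
H.~J. Brascamp.
\newblock The Kirkwood--Salsburg equations: solutions and spectral properties.
\newblock {\em Comm. Math. Phys.}, 40:235--247, 1975.

\bibitem[CCC$^+$25]{CCC25}
X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang.
\newblock Rapid mixing on random regular graphs beyond uniqueness.
\newblock Preprint, 2025.

\bibitem[CFG$^+$24]{CFG24}
X.~Chen, W.~Feng, H.~Guo, X.~Zhang, and Z.~Zou.
\newblock Deterministic counting from coupling independence.
\newblock arXiv:2410.23225, 2024.

\bibitem[CGN14]{CGN14}
F.~Camia, C.~Garban, and C.~M. Newman.
\newblock The Ising magnetization exponent on $\Z^2$ is $1/15$.
\newblock {\em Probab. Theory Relat. Fields}, 160:175--187, 2014.

\bibitem[CYJ26]{CYJ26}
Chan Yoon Jun.
\newblock Witten Laplacian method for Gibbs point processes: exponential decay
of correlations.
\newblock arXiv:2612.28431, 2026.

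\bibitem[FV17]{FV17}
S.~Friedli and Y.~Velenik.
\newblock {\em Statistical Mechanics of Lattice Systems}.
\newblock Cambridge University Press, 2017.

\bibitem[GJM$^+$26]{GJM26}
A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller.
\newblock Uniqueness, analyticity and mixing for Gibbs point processes via
spectral gaps.
\newblock arXiv:2606.28009, 2026.

\bibitem[Gro62]{Gro62}
J.~Groeneveld.
\newblock Two theorems on classical many-particle systems.
\newblock {\em Phys. Lett.}, 3:50--51, 1962.

\bibitem[Jan19]{Jan19}
S.~Jansen.
\newblock Cluster expansions for Gibbs point processes.
\newblock {\em Adv. Appl. Probab.}, 51:1129--1178, 2019.

\bibitem[Kee26]{Kee26}
P.~Keevash.
\newblock The critical activity of the lattice hard-core model.
\newblock arXiv:2612.37337, 2026.

\bibitem[KKO05]{KKO05}
Yu.~G. Kondratiev, T.~Kuna, and M.~J. Oliveira.
\newblock Non-equilibrium stochastic dynamics of continuous systems and
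Bogoliubov generating functionals.
\newblock arXiv:math-ph/0505049, 2005.

\bibitem[KKO13]{KKO13}
Yu.~G. Kondratiev, T.~Kuna, and N.~Ohlerich.
\newblock Spectral gap for Glauber type dynamics for a special class of
potentials.
\newblock {\em Electron. J. Probab.}, 18(42), 2013.

\bibitem[Mee70]{Mee70}
E.~Meeron.
\newblock Bounds, successive approximations, and thermodynamic limits for
distribution functions, and the question of phase transitions for classical
systems with non-negative interactions.
\newblock {\em Phys. Rev. Lett.}, 25:152--155, 1970.

\bibitem[MP21]{MP21}
M.~Michelen and W.~Perkins.
\newblock Potential-weighted connective constants and uniqueness of Gibbs
measures.
\newblock arXiv:2109.01094, 2021.

\bibitem[MP23]{MP23}
M.~Michelen and W.~Perkins.
\newblock Analyticity for classical gasses via recursion.
\newblock {\em Comm. Math. Phys.}, 399:367--388, 2023.

\bibitem[Pas74]{Pas74}
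L.~A. Pastur.
\newblock Spectral theory of Kirkwood--Salzburg equations in a finite volume.
\newblock {\em Theoret. and Math. Phys.}, 18(2):165--171, 1974.

\bibitem[Rue69]{Rue69}
D.~Ruelle.
\newblock {\em Statistical Mechanics. Rigorous Results}.
\newblock Benjamin, New York, 1969.

\bibitem[Sj\"o95]{Sjo95}
J.~Sj\"ostrand.
\newblock Wiener type algebras of pseudodifferential operators.
\newblock {\em S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995},
Exp.~IV. \'Ecole Polytechnique, 1995.

\end{thebibliography}

\end{document}
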